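\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\wid}{wd}

\begin{document}
\title{Equitable list coloring of graphs with bounded Ore-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-vertex graph is \emph{equitably $k$-choosable} if, whenever its vertices are given lists of $k$ colors, it can be properly colored from these lists with at most $\lceil n/k\rceil$ vertices of each color. The \emph{Ore-degree} $\theta(G)$ is the largest degree sum of two adjacent vertices of $G$. Kierstead, Kostochka and Yu conjectured that $G$ is equitably $k$-choosable for $k\ge\theta(G)/2+1$.

We prove this up to an additive constant: every graph $G$ is equitably $k$-choosable for all $k\ge\theta(G)/2+1000$. The coefficient $1/2$ is sharp. The bound holds for graphs of every order, and for the stronger notion of strongly equitable list coloring.
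\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $|G|$ vertices. We write $d(v)$ for the degree of a vertex $v$, $N[v]$ for its closed neighborhood, and $\Delta(G)$ for the maximum degree. The \emph{Ore-degree} of $G$ is
\[
\theta(G):=\max\{d(x)+d(y):xy\in E\},
\]
with $\theta(G):=0$ if $E=\emptyset$. Thus $\Delta(G)\le\theta(G)\le2\Delta(G)$.

\subsection{Equitable coloring and Ore-degree}

A proper $k$-coloring is \emph{equitable} if no class exceeds another in size by more than one. In 1970, Hajnal and Szemer\'edi \cite{HS} proved that $G$ has such a coloring whenever $k>\Delta(G)$. Shorter proofs were found by Kierstead and Kostochka \cite{KKshort} and, recently, by DeBiasio \cite{DeB}. Choi and Sieniawski \cite{CS} have now settled the case $k=\Delta(G)$, which was the Chen--Lih--Wu Conjecture. See \cite{survey} for a survey.

Kostochka and Yu conjectured that $\Delta(G)$ can be replaced by $\theta(G)/2$ in the Hajnal--Szemer\'edi Theorem. This allows vertices of degree nearly $2k$, provided that their neighbors have small degree. In 2008, Kierstead and Kostochka \cite{KKore} proved slightly more.

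\begin{thm}[Kierstead and Kostochka]\label{thm:KK}
If $\theta(G)<2k$, then $G$ has an equitable $k$-coloring.
\end{thm}

\subsection{List versions}

A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring $f$ with $f(v)\in L(v)$ for every $v$. Write $|G|=k(m-1)+n'$ with $1\le n'\le k$, so that $m=\lceil|G|/k\rceil$. Following Kostochka, Pelsmajer and West \cite{KPW}, $G$ is \emph{equitably $k$-choosable} if for every $k$-list assignment $L$ it has an $L$-coloring whose classes have size at most $m$. If we can also require that at most $n'$ classes have size $m$, then $G$ is \emph{strongly equitably} (SE) \emph{$k$-choosable}. The latter notion is due to Kierstead, Kostochka and Xiang \cite{KKX}.

It was conjectured in \cite{KPW} that $G$ is equitably $k$-choosable for $k>\Delta(G)$. Kierstead and Kostochka \cite{KK13} proved this for $\Delta(G)\le7$. They also showed that $\Delta(G)+2$ colors suffice when $|G|\ge\Delta(G)^3$, and that about $7\Delta(G)/6$ colors always suffice. The conjecture holds for planar graphs \cite{KKX}. In 2009, Kierstead, Kostochka and Yu \cite{KKY} proposed a stronger, Ore-type statement.

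\begin{conj}[Kierstead, Kostochka and Yu]\label{conj}
Every graph $G$ is equitably $k$-choosable for $k\ge\theta(G)/2+1$.
\end{conj}

They proved that graphs with $\theta(G)\le6$ are equitably $4$-choosable \cite[Theorem~6.4]{KKY}. For large $\theta(G)$, the only published bounds that we know are those obtained from $\Delta(G)\le\theta(G)$. These need at least twice the conjectured number of colors. Our main result reduces the gap to an additive constant.

\begin{thm}\label{thm:main}
Every graph $G$ is SE $k$-choosable for all $k\ge\theta(G)/2+1000$.
\end{thm}

Theorem~\ref{thm:main} determines the number of colors that must be required, as a function of the Ore-degree, to be $\theta/2+O(1)$. It falls short of Conjecture~\ref{conj} itself, which asks for the constant $1$.

The proof is self-contained. It borrows two ideas from \cite{KKshort,KKore}: exchanging a vertex with its only neighbor in a color class, and showing by a weighted count that some such exchange makes progress. Those papers then recolor part of the graph by induction on the number of colors. That step is not available here, since the remaining lists may be too short. Instead we freeze the color classes level by level, optimizing a potential at each level. This lexicographic choice is similar in spirit to Haxell's argument in \cite{Hax}.

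Section~2 sets up the proof and Section~3 gives sharpness examples. In Section~4 we construct the levels of a minimum counterexample, and in Section~5 we study exchanges between the frozen and unfrozen vertices. Section~6 contains two counting lemmas. The discharging arguments of Section~7 finish the proof, and Section~8 has some remarks.

\section{Setup}

\subsection{Notation}

Put $c:=1000$, fix an integer $k\ge c$, and put $D:=k-c$. We must show that every graph $G$ with $\theta(G)\le2D$ is SE $k$-choosable.

A vertex $x$ is \emph{low} if $d(x)\le D$, and \emph{high} otherwise. Set $\nu(x):=2D-d(x)$. Every neighbor of $x$ has degree at most $\nu(x)$. In particular, the neighbors of a high vertex are low. For $A\subseteq V$, let $d_A(x)$ be the number of neighbors of $x$ in $A$. A fraction with denominator $d(x)=0$ is read as $0$.

Given a partial $L$-coloring, a color $\alpha\in L(x)$ is \emph{free} for $x$ if no neighbor of $x$ has color $\alpha$. It is \emph{solo} for $x$ if exactly one neighbor does. A low vertex always has at least $c$ free colors. For a set $T$ of colors, $V(T)$ denotes the set of vertices colored from $T$.

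\subsection{A minimum counterexample}

Suppose the theorem fails for $k$. Choose a counterexample $G$ with $|G|$ minimum, and a $k$-list assignment $L$ that witnesses the failure. Define $m$ and $n'$ as above, and let $\Gamma$ be the union of the lists.

Pick a low vertex $v_*$. By minimality, $G-v_*$ has an $L$-coloring $f_*$ in which all classes have size at most $m$, and at most $n'-1\le k-1$ classes have size $m$. Call the colors of the latter classes \emph{full}, and all other colors of $\Gamma$ \emph{light}. Let $Q_0$ be the set of light colors; it is nonempty.

A \emph{state} is an $L$-coloring of $G-v$, for some $v$, that uses each color as often as $f_*$ does. It is \emph{live} if its uncolored vertex $v$ has at least $c$ free colors. Thus $f_*$ is live. Since $G$ is a counterexample,
\begin{equation}\label{eq:light}
\text{in every state, no light color is free for the uncolored vertex.}
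\end{equation}
Suppose $v$ is uncolored, $x$ has a color $\alpha\in L(v)$, and $v$ has no neighbor of color $\alpha$ except possibly $x$. Coloring $v$ with $\alpha$ and uncoloring $x$ gives a new state. We call this \emph{exchanging $v$ for $x$}, or an \emph{exchange in color $\alpha$}.

For $Q_0\subseteq T\subseteq\Gamma$, the \emph{width} of $T$ is $\wid(T):=k-|\Gamma\smallsetminus T|\ge1$. All colors outside $T$ are full and $|G|\le km$. So for every vertex $x$ and every state,
\begin{equation}\label{eq:width}
|L(x)\cap T|\ge\wid(T)\qquad\text{and}\qquad|V(T)|<m\cdot\wid(T).
\end{equation}

\section{Sharpness examples}

The following standard examples show that the coefficient $1/2$ in Theorem~\ref{thm:main} cannot be decreased, even for graphs of large order.

\begin{example}
For every positive integer $k$ there are arbitrarily large graphs with Ore-degree $2k$ that are not equitably $k$-choosable.
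\end{example}

\begin{proof}
Take the disjoint union of $K_{1,2k-1}$ and $p$ copies of $K_k$, and give all vertices the same list of size $k$. Each color may be used $p+2$ times, and each clique uses it once. The $2k-1$ leaves of the star avoid the color of its center, so at most $2(k-1)$ of them can be colored.
\end{proof}

\section{Levels in a minimum counterexample}

Let $\omega(x):=2$ if $x$ is low and $\omega(x):=1$ if $x$ is high. For $A\subseteq V$, put $\omega(A):=\sum_{x\in A}\omega(x)$. Define
\[
\rho(x):=[\,d(x)\ge k/2\,]+400\,[\,x\text{ is high}\,],
\]
where a bracket is $1$ if the condition in it holds, and $0$ otherwise.

We construct disjoint color sets $Q_0,Q_1,\dots$, called \emph{levels}, and live states $S_0,S_1,\dots$. Write $Q_{\le i}:=Q_0\cup\dots\cup Q_i$, and set $S_{-1}:=f_*$ and $Q_{\le-1}:=\emptyset$. For $i=0,1,\dots$ do the following.
\begin{itemize}
\item Let $\Omega_i$ be the set of states obtainable from $S_{i-1}$ by a (possibly empty) sequence of exchanges in colors outside $Q_{\le i-1}$.
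\item If $i\ge1$, let $Q_i$ consist of the colors outside $Q_{\le i-1}$ that are free for the uncolored vertex in no state of $\Omega_i$. If $Q_i=\emptyset$, stop.
\item For a state $S$, let $U_i(S)$ be the set of vertices outside $V(Q_{\le i})$ that have a free color in $Q_i$. Define the \emph{potential}
\[
\Phi_i(S):=\omega(U_i(S))+\sum_{x\in V(Q_i)}\rho(x).
\]
Let $S_i$ maximize $\Phi_i$ among the live states of $\Omega_i$.
\end{itemize}
The last choice is possible because $S_{i-1}$ is live. Note that $\Phi_i$ depends only on the classes of the colors in $Q_{\le i}$. These classes are the same in all states of $\Omega_{i+1}$, and $\Omega_{i+1}\subseteq\Omega_i$.

Let $Q_N$ be the last nonempty level. Unless another state is named, colors and classes now refer to $f:=S_N$. Put
\begin{gather*}
V_i:=V(Q_i),\qquad F:=V(Q_{\le N}),\qquad X:=V\smallsetminus F,\\
B:=\Gamma\smallsetminus Q_{\le N},\qquad b:=|B|,\qquad a:=k-b=\wid(Q_{\le N}).
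\end{gather*}
The vertices of $F$ and the colors of $Q_{\le N}$ are \emph{frozen}. We have
\begin{equation}\label{eq:sizes}
|X|=bm+1\qquad\text{and}\qquad|F|<am.
\end{equation}

\begin{lem}\label{lem:levels}
Let $0\le i\le N$.
\begin{enumerate}
\item[(a)] In every state of $\Omega_i$, no color of $Q_{\le i}$ is free for the uncolored vertex.
\item[(b)] $b\ge c$.
\item[(c)] Every $y\in X$ is the uncolored vertex of some state $S_y\in\Omega_{N+1}$.
\item[(d)] If $z\notin V(Q_{\le i})$ has a free color in $Q_i$, then $i<N$ and $z\in V_{i+1}$. In particular, no vertex of $X$ has a free frozen color.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:light}, the definition of the levels, and $\Omega_i\subseteq\dots\subseteq\Omega_0$. Since $f$ is live, (a) implies (b).

Suppose that $z\notin V(Q_{\le i})$ is colored in every state of $\Omega_{i+1}$. Then it has the same color $\delta\notin Q_{\le i}$ in all of them. If $\delta$ were free for the uncolored vertex in one of these states, we could exchange that vertex for $z$. So $\delta\in Q_{i+1}$. As $Q_{N+1}=\emptyset$, this proves (c). It also proves (d), because by (a) a vertex with a free color in $Q_i$ is never uncolored in $\Omega_{i+1}$.
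\end{proof}

Let $S\in\Omega_i$ have uncolored vertex $x$, and let $\alpha\in Q_i$ be solo for $x$, with neighbor $x'$. A neighbor of $x$ in $U_i(S)$ is \emph{$(x,\alpha)$-critical} if $\alpha$ is its only free color in $Q_i$. Let $C$ be the set of these vertices, and let $S'$ be obtained by exchanging $x$ for $x'$. By Lemma~\ref{lem:levels}(a), $x\notin U_i(S)$. So $U_i(S)\smallsetminus U_i(S')\subseteq C$, and
\begin{equation}\label{eq:swap}
\Phi_i(S')-\Phi_i(S)\ge\omega\bigl(U_i(S')\smallsetminus U_i(S)\bigr)-\omega(C)+\rho(x)-\rho(x').
\end{equation}

\section{Roots and leaves}

Let $y\in X$. From now on, ``solo color of $y$'' means a frozen color that is solo for $y$. If $\alpha$ is such a color, then the neighbor $w$ of $y$ colored $\alpha$ is a \emph{root}, and $y$ is a \emph{leaf} of $w$. Let $\sigma(w)$ be the number of leaves of $w$. Let $u(y,\alpha)$ be the total $\omega$-weight of the $(y,\alpha)$-critical vertices in $S_y$. If $\alpha\in Q_i$, these vertices lie in $V_{i+1}$ by Lemma~\ref{lem:levels}(d).

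When $y$ is fixed, we use the following parameters: $\ell:=|L(y)\smallsetminus B|\ge a$; the number $s$ of solo colors of $y$; and
\[
r:=d_F(y)-s,\qquad e:=s+r-a,\qquad j:=d_X(y),\qquad\nu:=\nu(y).
\]
As $y$ has no free frozen color, $\xi:=r-2(\ell-s)\ge0$. Hence
\begin{equation}\label{eq:basic}
d(y)\ge a,\qquad 2s+r\ge2a,\qquad 0\le\ell-s\le e,\qquad r\le2e.
\end{equation}
Using $d(y)=2\ell-s+\xi+j=a+e+j$ and $D=a+b-c$, we also get
\begin{equation}\label{eq:nu}
\nu+\xi+j\le2b-2c+s\qquad\text{and}\qquad j+e=b-c+d(y)-D.
\end{equation}

For $\tau\in\{1,2\}$, let $T_i^\tau$ consist of $Q_{\le i}$ and those colors of $Q_{i+1}$ whose class contains a vertex with at least $\tau$ free colors in $Q_i$. So $Q_{\le i}\subseteq T_i^\tau\subseteq Q_{\le i+1}$.

\begin{lem}\label{lem:root}
Let $w$ be the root of $y\in X$ in color $\alpha\in Q_i$.
\begin{enumerate}
\item[(a)] No color of $Q_{\le i}$ other than $\alpha$ is free for $w$.
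\item[(b)] If $\delta\in Q_{i+1}$ is free for $w$, then every vertex of color $\delta$ with a free color in $Q_i$ is $(y,\alpha)$-critical.
\item[(c)] The root $w$ has at least $\wid(T_i^2)-1$ neighbors in $V(T_i^2)$. If $u(y,\alpha)=0$, then it has at least $\wid(T_i^1)-1$ neighbors in $V(T_i^1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Exchange $y$ for $w$ in $S_y$. The new state is in $\Omega_i$, so Lemma~\ref{lem:levels}(a) gives (a).

For (b), let $z$ be such a vertex, and next exchange $w$ for $z$. We are still in $\Omega_i$, so now $z$ has no free color in $Q_i$. The only vertex that has entered a class of $Q_i$ is $y$. Hence $z$ is $(y,\alpha)$-critical.

By (a) and (b), $\alpha$ is the only color of $T_i^2$ that is free for $w$. The same holds for $T_i^1$ when $u(y,\alpha)=0$. Now (c) follows from \eqref{eq:width}.
\end{proof}

By Lemma~\ref{lem:root}(a), critical vertices are not roots. Also, a vertex is $(y,\alpha)$-critical for at most one $\alpha$. Thus $y$ has at most $r$ critical neighbors in all, and
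\begin{equation}\label{eq:u}
\sum_\alpha u(y,\alpha)\le2r\le4e.
\end{equation}

Call $w\in F$ \emph{exceptional} if it is high and $d_F(w)\ge200\,\nu(w)$. Then $\nu(w)\le D/100$. The leaves of a root have degree at least $a$, so
\begin{equation}\label{eq:exc}
\text{if some root is exceptional, then $a<b$.}
\end{equation}

\begin{lem}\label{lem:leaves}
Let $w$ be the root of $y\in X$ in color $\alpha\in Q_i$, and put $u:=u(y,\alpha)$. If $w$ is not exceptional, then
\begin{enumerate}
\item[(a)] $u\ge\rho(y)-\rho(w)$;
\item[(b)] $\sigma(w)\le j+1+u+\rho(w)-\rho(y)\le j+402+u$;
\item[(c)] if $w$ is high, then $\sigma(w)\le j+202+u/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S'$ be obtained from $S_y$ by exchanging $y$ for $w$. Let $A$ be the set of leaves of $w$ outside $N[y]$. Then $\sigma(w)\le j+1+|A|$ and $A\subseteq U_i(S')\smallsetminus U_i(S_y)$. If $\Phi_i(S')\le\Phi_i(S_y)$, then \eqref{eq:swap} gives
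\[
\omega(A)\le u+\rho(w)-\rho(y).
\]
This implies (a) and (b). It implies (c) too, since the leaves of a high root are low.

So suppose $\Phi_i(S')>\Phi_i(S_y)=\Phi_i(S_i)$. We show that $w$ is exceptional. By the choice of $S_i$, the state $S'$ is not live. So $w$ is high, and in $S'$ it has fewer than $c$ free colors. Let $s'$ be the number of colors, frozen or not, that are solo for $w$ in $S'$. Then $d(w)\ge2(k-c+1)-s'$, that is, $s'\ge\nu(w)+2$.

Consider such a color $\beta\ne\alpha$. Let $S''$ be obtained from $S'$ by exchanging $w$ for its neighbor $w'$ of color $\beta$. As $w'$ is low, $S''$ is live. If $\beta\notin Q_{\le i}$, then $S''\in\Omega_i$ and $\Phi_i(S'')=\Phi_i(S')$, contrary to the choice of $S_i$. So $\beta\in Q_{i'}$ for some $i'\le i$. Now $S''\in\Omega_{i'}$, and
\[
\Phi_{i'}(S'')\le\Phi_{i'}(S_{i'})\le\Phi_{i'}(S').
\]
Since $\rho(w)-\rho(w')\ge400$, by \eqref{eq:swap} there are at least $200$ vertices that are $(w,\beta)$-critical in $S'$.

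The class of $\beta$ is the same in $S'$ and $f$, and $w$ is the only vertex that has left a frozen class. So these critical vertices lie in $V_{i'+1}$ by Lemma~\ref{lem:levels}(d). It follows that different colors $\beta$ give different vertices. Thus $d_F(w)\ge200(s'-1)\ge200\,\nu(w)$.
\end{proof}

The next lemma shows that a high vertex of $X$ has few solo colors, and that they lie in the first few levels.

\begin{lem}\label{lem:high}
Let $y\in X$ be high.
\begin{enumerate}
\item[(a)] Every solo color $\alpha\in Q_i$ of $y$ satisfies $u(y,\alpha)\ge400$ and $\wid(Q_{\le i})\le\nu$.
\item[(b)] $s\le b/24$.
\item[(c)] There is a set $R$ of at least $s-1$ solo colors of $y$ such that $\sum_{\alpha\in R}u(y,\alpha)\le17b$, and $\wid(T_i^1)\le2\nu$ whenever $R$ meets $Q_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots of $y$ are low and have degree at most $\nu$. So (a) follows from Lemmas~\ref{lem:leaves}(a) and \ref{lem:root}(a), where we count $y$ among the neighbors of the root. For (b) and (c), we may assume $s\ge1$. Let $Q_i$ be the last level that contains a solo color of $y$.

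If it contains only one, let $R$ consist of the other solo colors, and put $T:=Q_{\le i}$. Otherwise let $R$ consist of all solo colors, and put $T:=T_i^1$. In the second case, take two roots of $y$ in $V_i$. By Lemma~\ref{lem:root}(b), no color of $T\smallsetminus Q_{\le i}$ is free for both. So one of them has fewer than $\wid(T)/2$ free colors in $T\smallsetminus Q_{\le i}$. Its degree is therefore at least $\wid(T)/2$. In both cases $\wid(T)\le2\nu$, and $T_{i'}^1\subseteq T$ whenever $R$ meets $Q_{i'}$.

The critical vertices for the colors in $R$ lie in $V(T\smallsetminus Q_0)$, and $|T\smallsetminus Q_0|<\wid(T)$. Since they are not roots, there are at most $2|T\smallsetminus Q_0|+\xi\le4\nu+\xi$ of them. By (a) and \eqref{eq:nu},
\[
400(s-1)\le\sum_{\alpha\in R}u(y,\alpha)\le8\nu+2\xi\le16b+8s-16c.
\]
Thus $392s\le16b$, which yields (b) and then (c).
\end{proof}

\section{Counting edges between frozen vertices}

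Fix $\tau\in\{1,2\}$. For $x\in V_i$, call a frozen color \emph{late} for $x$ if it is not in $T_i^\tau$. Let $\varphi(x):=a-\wid(T_i^\tau)$ be the number of late colors, and let $d^+(x)$ be the number of neighbors of $x$ that have a late color. An individual vertex may have no such neighbors. On average, however, it has about one for each late color.

\begin{lem}\label{lem:late}
For all $0\le i\le N$,
\[
\sum_{x\in V(Q_{\le i})}\bigl(\varphi(x)-d^+(x)\bigr)\le(\tau-1)|F|.
\]
\end{lem}

\begin{proof}
We compare the contributions of each frozen color $\delta$ to the two sums. The indices $i'\le i$ with $\delta\notin T_{i'}^\tau$ form an initial segment. If it is empty, then $\delta$ contributes nothing. Otherwise let it be $\{0,\dots,p\}$. Then $\delta$ is full, and by \eqref{eq:width} it contributes $|V(Q_{\le p})|<m\cdot\wid(Q_{\le p})$ to $\sum\varphi(x)$.

By Lemma~\ref{lem:levels}(d) and $\delta\notin T_p^\tau$, each of the $m$ vertices of color $\delta$ has at most $\tau-1$ free colors in $Q_{\le p}$. So $\delta$ contributes at least $m(\wid(Q_{\le p})-\tau+1)$ to $\sum d^+(x)$.
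\end{proof}

Now take $\tau=2$. For $x\in F$ define
\[
\mu_0(x):=\frac{D\,d_X(x)}{d(x)}+\bigl(d_F(x)-d^+(x)+\varphi(x)\bigr)+8D\,[\,x\text{ is exceptional}\,].
\]

\begin{lem}\label{lem:budget}
We have $\sum_{x\in F}\mu_0(x)\le(D+1)|F|$. The middle term of $\mu_0(x)$ is nonnegative, and it is at least $a-1$ if $x$ is a root.
\end{lem}

\begin{proof}
The second sentence follows from Lemma~\ref{lem:root}(c).

Every edge $xx'$ satisfies $D/d(x)+D/d(x')\ge2$, since $d(x)+d(x')\le2D$. If $x$ is exceptional, then $D/d(x')\ge D/\nu(x)\ge100$. In that case the left side exceeds $2$ by at least $D/(2\nu(x))$. Over the at least $200\,\nu(x)$ edges of $G[F]$ at $x$, these excesses add up to more than $8D$. No edge has two exceptional ends. Summing over the edges of $G[F]$ gives
\[
\sum_{x\in F}\bigl(d_F(x)+8D\,[\,x\text{ is exceptional}\,]\bigr)\le\sum_{x\in F}\frac{D\,d_F(x)}{d(x)}.
\]
Now use $d_F(x)+d_X(x)=d(x)$ and Lemma~\ref{lem:late}.
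\end{proof}

\section{Discharging}

We prove Theorem~\ref{thm:main} by ruling out three ranges of $a/b$. In each range, we give charge to frozen vertices and send it to $X$. No frozen vertex sends more than it has, but $X$ receives more than the total charge. We repeatedly use the inequality $\sum_{i=1}^q1/x_i\ge q/\bar x$, where $\bar x$ is the mean of the positive numbers $x_1,\dots,x_q$.

For a low vertex $y\in X$, put $t:=D-d(y)\ge0$. By \eqref{eq:nu},
\begin{equation}\label{eq:low}
\nu=D+t\qquad\text{and}\qquad j+e+t=b-c.
\end{equation}

\begin{lem}\label{lem:I}
$a<9b$.
\end{lem}

\begin{proof}
Suppose $a\ge9b$. By \eqref{eq:exc}, no root is exceptional. Take $\tau=1$ and $p:=\max\{\wid(Q_0),9b\}\le a$. Starting with $Q_0$, add frozen colors in order of their levels until we have a set $P$ of width $p$. Let $P'$ be the union of the levels contained in $P$. Give charge
\[
\mu(x):=1+\frac{\varphi(x)-d^+(x)}{2k}\ \text{ to }x\in V(P'),\qquad\mu(x):=1\ \text{ to }x\in V(P\smallsetminus P').
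\]
These charges are nonnegative. By Lemma~\ref{lem:late} and \eqref{eq:width}, their sum is less than $pm$. Each $x\in V(P)$ follows one of two rules, where $\alpha$ is the color of $x$.
\begin{enumerate}
\item[(R1)] If $d(x)\ge k/2$, then $x$ sends $\frac1b(1+\frac{e(y)}{2b})$ to each low leaf $y$ with $u(y,\alpha)=0$.
\item[(R2)] If $d(x)<k/2$, then $x$ sends $1/d(x)$ to each neighbor in $X$. If in addition $x$ is a root in $V(P')$, then it divides $\varphi(x)/(2k)$ equally among its leaves.
\end{enumerate}

Rule (R2) is affordable, since $1-d^+(x)/(2k)\ge d_X(x)/d(x)$. For (R1), let $y$ be a recipient with $e$ maximum. Put $\sigma:=\sigma(x)$ and $z:=b-\sigma$. By Lemma~\ref{lem:leaves}(b), $\sigma\le j+402$, and so $z\ge e$ by \eqref{eq:low}. Thus $x$ sends at most
\[
\Bigl(1-\frac zb\Bigr)\Bigl(1+\frac e{2b}\Bigr)\le1-\frac z{2b}\le1-\frac zk.
\]
This suffices if $x\notin V(P')$. Otherwise Lemma~\ref{lem:root}(c) gives $d^+(x)\le\nu-\sigma-(a-\varphi(x)-1)$. As $\nu=a+2b-2c-e-j$ and $j\ge\sigma-402$, we get $d^+(x)-\varphi(x)\le2z$. So $\mu(x)\ge1-z/k$.

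By \eqref{eq:sizes}, it remains to show that every $y\in X$ receives at least $p/b$.

Suppose $y$ is low. It has at least $p$ colors in $P$. At most $e$ of them are not solo, and at most $r\le2e$ of the solo ones have $u(y,\alpha)>0$. Let $w$ be the root in one of the remaining colors. Since $d(y)\ge a\ge k/2$, Lemma~\ref{lem:leaves}(a) gives $\rho(w)\ge1$. As $D\ge k/2$, it follows that $d(w)\ge k/2$. So (R1) gives $y$ at least
\[
\frac{p-3e}{b}\Bigl(1+\frac e{2b}\Bigr)\ge\frac pb,
\]
because $e\le b$ and $p\ge9b$.

Suppose $y$ is high. By \eqref{eq:nu} and Lemma~\ref{lem:high}(b), $\nu\le2b-2c+s\le5b/2<k/2$. So its neighbors in $V(P)$ follow (R2), and the first part of that rule gives $y$ at least $(2p-s)/\nu$. If $s\le c$, this is at least $(2p-s)/(2b-c)\ge p/b$.

So let $s>c$. By Lemma~\ref{lem:high}(a), $p=9b$ and all solo colors of $y$ lie in $P'$. The first part of (R2) gives at least
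\[
\frac{18b-s}{2b+s}\ge9-\frac{5s}b.
\]
The vertices of $X$ have degree at least $a>\nu$, so $j=0$. Take $R$ as in Lemma~\ref{lem:high}(c). The root $w$ in a color $\alpha\in R$ has $\sigma(w)\le u(y,\alpha)$ by Lemma~\ref{lem:leaves}(b). It also has $\varphi(w)/(2k)\ge(a-5b)/(2a+2b)\ge1/5$. Hence the second part of (R2) gives at least
\[
\frac{(s-1)^2}{5\cdot17b}\ge\frac{5s}b.
\]
In total $y$ receives at least $9=p/b$.
\end{proof}

\begin{lem}\label{lem:II}
$a<b$.
\end{lem}

\begin{proof}
Suppose $b\le a<9b$. Again no root is exceptional. Give each $x\in F$ the charge $\mu_0(x)+c-1$. By Lemma~\ref{lem:budget}, the total is at most $k|F|<kam$. Use these rules.
\begin{enumerate}
\item[(R3)] Each $x\in F$ sends $(k-1)/d(x)$ to each neighbor in $X$.
\item[(R4)] Each root divides $a-1$ equally among its leaves.
\end{enumerate}
They are affordable by Lemma~\ref{lem:budget}, as $k-1=D+c-1$. We show that every $y\in X$ receives at least $ak/b$.

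\smallskip
\emph{Case 1: $s\le b/24$.} Since $(k-1)/\nu\ge k/(\nu+2)$, by \eqref{eq:basic} and \eqref{eq:nu} rule (R3) gives at least
\[
\frac{(2a-s)k}{2b+s-j-2c+2}.
\]
If $j+2c-2\ge2s$, this is at least $k(2a-s)/(2b-s)\ge ak/b$. So assume $j+2c-2<2s$; in particular $s\ge c$. Using $k^2\le12ab$, the shortfall is at most
\[
k\Bigl(\frac ab-\frac{2a-s}{2b+s}\Bigr)=\frac{sk^2}{b(2b+s)}\le\frac{6sa}b.
\]
There are $s-1$ solo colors with $\sum u(y,\alpha)\le17b$. This holds by Lemma~\ref{lem:high}(c) if $y$ is high, and by \eqref{eq:u} and \eqref{eq:low} if $y$ is low. By Lemma~\ref{lem:leaves}(b), the mean of $\sigma$ over their roots is at most
\[
j+402+\frac{17b}{s-1}\le2s+\frac{17b}{999}\le\frac b9.
\]
So (R4) gives at least $9(s-1)(a-1)/b\ge6sa/b$.

\smallskip
\emph{Case 2: $s>b/24$.} By Lemma~\ref{lem:high}(b), $y$ is low. Since $a\le D$, rule (R3) gives at least $aD/(D+t)\ge a-t$. By Lemma~\ref{lem:leaves}(b), \eqref{eq:u} and \eqref{eq:low}, the mean of $\sigma$ over the roots of $y$ is at most
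\[
j+402+4e/s\le j+498\le b-e-t-2.
\]
Also $s\ge a-e\ge\frac ab(b-e)$. Hence (R4) gives at least
\[
\frac{a(a-1)}b\cdot\frac{b-e}{b-e-t-2}\ge\frac{a(a-1)}b\Bigl(1+\frac{t+2}b\Bigr)\ge\frac{a^2}b\Bigl(1+\frac tb\Bigr)\ge\frac{a^2}b+t,
\]
where the middle step uses $2a-2\ge b+t$. In total $y$ receives at least $a+a^2/b=ak/b$.
\end{proof}

Now we finish the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:II}, $a<b$, so $k<2b$. Give each $x\in F$ the charge $\mu_0(x)+2b-D-1$, and note that $2b-D-1=b-a+c-1>0$. By Lemma~\ref{lem:budget}, the total is at most $2b|F|<2abm$. Put
\[
\varepsilon:=\frac c{4k}\ge\frac{125}b\qquad\text{and}\qquad h(x):=\max\{0,d(x)-D\}.
\]
Use these rules.
\begin{enumerate}
\item[(R5)] Each $x\in F$ that is not a root sends $(2b-1)/d(x)$ to each neighbor in $X$.
\item[(R6)] Each root $w$ sends $\max\{1,D/d(w)\}+\varepsilon$ to each neighbor in $X$.
\item[(R7)] Each root $w$ divides $b-h(w)$ equally among its leaves. If $w$ is exceptional, then it also sends $4$ to each leaf.
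\end{enumerate}
Rule (R5) is affordable by the definition of $\mu_0$. Rule (R6) costs at most $Dd_X(w)/d(w)+h(w)+c/2$. By Lemma~\ref{lem:budget}, this leaves at least $b-h(w)$, plus $8D\ge4\sigma(w)$ if $w$ is exceptional. If $y$ is a low leaf of $w$, then $h(w)\le t$. So by \eqref{eq:low},
\begin{equation}\label{eq:pool}
b-h(w)\ge j+e+c.
\end{equation}
If $w$ has a high leaf, then $h(w)=0$. Thus all amounts are nonnegative and all rules are affordable.

We show that every $y\in X$ receives at least $2s+r\ge2a$, which contradicts \eqref{eq:sizes}.

\smallskip
\emph{Case 1: $y$ is high.} Put $h:=h(y)$. Its neighbors have degree at most $D-h$. So by (R5) and (R6), each frozen neighbor sends at least $D/(D-h)+\varepsilon\ge1+h/(2b)+\varepsilon$. By Lemma~\ref{lem:leaves}(b) and \eqref{eq:nu}, the root in color $\alpha$ has at most $b+h+u(y,\alpha)$ leaves. By (R7) it sends at least $1-(h+u(y,\alpha))/b$ more. Using \eqref{eq:u}, the total is at least
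\[
2s+r+\frac{rh}{2b}+\varepsilon r-\frac{sh+2r}b.
\]
By Lemma~\ref{lem:high}(a) and \eqref{eq:u}, $s\le r/2$. So the total is at least $2s+r$.

\smallskip
\emph{Case 2: $y$ is low and $\nu\le2b-c$.} By (R5) and (R6), each frozen neighbor sends at least $1+\varepsilon$. Consider what the root $w$ in color $\alpha$ sends by (R7).
\begin{itemize}
\item If $w$ is exceptional, it sends at least $4$.
\item If $w$ is low, then $\sigma(w)\le j+2+u(y,\alpha)\le b+u(y,\alpha)$. So it sends at least $1-u(y,\alpha)/b$.
\item Otherwise let $l_\alpha$ be the number of low $(y,\alpha)$-critical vertices. Then $u(y,\alpha)\le r+l_\alpha\le2e+l_\alpha$. By Lemma~\ref{lem:leaves}(c), $\sigma(w)\le j+e+c+l_\alpha/2$. So by \eqref{eq:pool}, $w$ sends at least $1-l_\alpha/(2e+2c)$.
\end{itemize}
Let $l\le r\le2e$ be the number of low critical neighbors of $y$. Then (R7) gives at least
\[
s-2r/b-\min\{1,l/2\}.
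\]
Half of the surplus $\varepsilon(s+r)$ from (R5) and (R6) covers $2r/b$. If $a\ge k/4$, the other half is at least $\varepsilon a/2\ge1$. If $a<k/4$, then each of the $l$ low critical neighbors follows (R5) and sends at least $(2b-1)/D\ge3/2+\varepsilon$. This is an additional $l/2$ in all. Either way, $y$ receives at least $2s+r$.

\smallskip
\emph{Case 3: $y$ is low and $\nu>2b-c$.} By \eqref{eq:nu}, $s>j+c$ and $(2b-1)/\nu\ge2b/(2b+s)$. So (R5) and (R6) give at least
\[
s+r-\frac{rs}{2b+s}\ge s+r-\frac{2es}{2b+s}.
\]
Put $\pi:=1+2e/(2b+s)\le2$. It suffices to show that (R7) gives at least $s\pi$.

Let $M:=j+e+c$ and $x_\alpha:=j+402+u(y,\alpha)$. By \eqref{eq:pool} and Lemma~\ref{lem:leaves}(b), a nonexceptional root of color $\alpha$ sends at least
\[
M/x_\alpha\ge2\pi-\pi^2x_\alpha/M.
\]
An exceptional root sends at least $4\ge2\pi$, so the last bound holds for it too. Hence it is enough that the mean $\bar x$ of the numbers $x_\alpha$ satisfies $\pi\bar x\le M$.

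By \eqref{eq:u} and $s>c$, we have $\bar x\le j+402+e/250$. This gives $\bar x\le b$ by \eqref{eq:low}, and also $\bar x\le s+b/250$. So $3\bar x\le2b+s+b/250$, and therefore $\bar x\le\frac25(2b+s)$. Finally,
\[
\pi\bar x=\bar x+\frac{2e\bar x}{2b+s}\le j+402+\frac e{250}+\frac{4e}5\le M.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

\noindent 1. We have not optimized the constant $1000$, but Conjecture~\ref{conj} seems to need a further idea. The term $400$ in $\rho$ forces high vertices of $X$ to have few solo colors. In return it weakens the bound in Lemma~\ref{lem:leaves} for high roots, and the spare colors pay for that loss.

\medskip
\noindent 2. In view of Theorem~\ref{thm:KK}, one may ask whether $\theta(G)<2k$ already implies that $G$ is SE $k$-choosable. By Section~3, this would be best possible.

\medskip
\noindent 3. The proof is not algorithmic, because the sets $\Omega_i$ can be exponentially large. It would be interesting to find the colorings of Theorem~\ref{thm:main} in polynomial time.

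\end{document}
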